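\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\HH}{{\cal H}}
\newcommand{\N}{{\cal N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cK}{{\cal K}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\title{Convergent Half-String Representation of String Field Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We turn the comma form of Witten's vertices into a convergent expansion in the
string Fock space. Below level $E$ the $N$-vertex, with zero-modes and ghosts
included, is a sum of traces of finite half-string matrices. We prove that in
26 dimensions the optimal normalization of this sum, and the norm of the vertex
itself, are of order $E^{9(N-2)/4}$. As an application we show that Witten's
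action is continuous on the Hilbert space with norm
$\|(1+|L_0|)^\mu\Psi\|$ if and only if $\mu\geq 3/4$.
\end{abstract}

\section{Introduction}

The interaction of cubic string field theory~\cite{Witten} glues the right half
of one string to the left half of the next. It therefore resembles a product of
matrices, and the $N$-string vertex resembles a trace. The vertices are known in
terms of oscillators~\cite{GJ} and of conformal maps~\cite{LPP}, but these
descriptions hide the matrix structure. That structure was brought out by the
half-string, or comma, formulation~\cite{Bordes,GT,RSZhalf}. In particular, a
Bogoliubov transformation to the sliver puts the three-vertex in comma
form~\cite{KP,FO}.

After the Neumann matrices had been diagonalized~\cite{RSZspec}, Fuchs, Kroyter
and Marcus~\cite{FKM} carried out such transformations explicitly in the
continuous $\kappa$ basis, including the zero-mode and the bosonized ghost. They
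obtained the comma vertices multiplied by constants $\gamma_N$ which depend on an
oscillator cutoff $L$, for example $\gamma_3\propto L^{5(D+1)/72+3/8}$.
Consistency requires $\gamma_N=\gamma_1^{2-N}$. For $N=3$ they found that the
powers of $L$ agree at $D=26$, while the finite factors do not.
Belov~\cite{Belov} computed the corresponding factors for all $N$. A mismatch was
also found numerically in the discrete basis~\cite{FK05,AGMR}, and Fuchs and
Kroyter~\cite{FK06} gave strong evidence that it disappears when the vertices are
regulated by thin strips.

These works compute overlaps of particular squeezed states. For a general string
field the comma form has remained formal. The Bogoliubov transformation is a
function of the continuous variable $\kappa$, so no unitary operator implements
it on the Fock space. The elementary bound
$|\tr ABC|\leq\|A\|_2\|B\|_2\|C\|_2$ says nothing once it is multiplied by an
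infinite $\gamma_3$. Well defined algebras can be built from finitely many
modes~\cite{BM,Parodi}, but this modifies the vertex. The difficulty is tied to
the old problem of finding a space of string fields on which the action is
defined~\cite{Kroyter,BG}. We know of no earlier bound for the vertex on
arbitrary states that is polynomial in the level.

In this paper we construct a half-string representation that converges. We use
the positive definite Fock norm and the positive operator $\Lambda=L_0+9/8$. The
fields are either Euclidean or static. Let $N\geq3$ and $E\geq2$, and fix the
momenta. We prove that on all states with $\Lambda\leq E$ the unregulated vertex
is
\begin{equation}
\label{main}
V_N(\Psi_1,\dots,\Psi_N)=\sum_\alpha c_\alpha
 \tr\big(\iota_{\alpha1}\Psi_1\cdots\iota_{\alpha N}\Psi_N\big)\,,\qquad
\sum_\alpha|c_\alpha|\leq CE^{\nu_N}\,.
\end{equation}
Here each $\iota_{\alpha r}$ is a linear map from string states to finite
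matrices, with Hilbert--Schmidt norm $\|\iota_{\alpha r}\Psi\|_2\leq\|\Psi\|$.
The constant $C$ is independent of $E$ and of the momenta, and
\begin{equation}
\label{nu}
\nu_N=(D+1)\frac{N^2-4}{24N}+\frac{9(N-2)^2}{8N}\,,\qquad
\nu_N\big|_{D=26}=\frac94(N-2)\,.
\end{equation}
The content of~(\ref{main}) is the bound, which is polynomial although the number
of states grows exponentially with $\sqrt E$. It is optimal, since we also prove
that for large $E$
\begin{equation}
\label{sharp}
C^{-1}E^{\nu_N}\leq
\sup_{\|\Psi_r\|=1,\ \Lambda\leq E}|V_N(\Psi_1,\dots,\Psi_N)|\leq CE^{\nu_N}\,.
\end{equation}
The divergent normalization of~\cite{FKM} is thus the growth of the norm of the
vertex, a quantity whose definition needs no regularization of the vertex.

The construction allows a different cutoff on each string. For $D=26$ and cutoffs
$E_1\geq E_2\geq E_3\geq2$, assigned to the strings in any order, it gives
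\begin{equation}
\label{mixed}
|V_3(\Psi_1,\Psi_2,\Psi_3)|\leq C\,E_1^{9/16}E_2^{9/16}E_3^{9/8}\,
\|\Psi_1\|\,\|\Psi_2\|\,\|\Psi_3\|\,.
\end{equation}
From this we deduce that Witten's action extends continuously to the domain of
$(1+\Lambda)^\mu$ exactly when $\mu\geq3/4$.

The algebraic step of our derivation is a fermionic version of the transformation
of~\cite{KP,FO,FKM}. The use of free fermions to bound gluing operators follows
Tener~\cite{Tener}, who treated degenerate surfaces without a conical point. We
also use the classical approximation of a truncated convolution by a periodic
one~\cite{GS}. The lower bound rests on the known reparametrization anomaly of
the vertex~\cite{GJ,RZ}, whose relation to butterfly states was studied
in~\cite{SchnablB}.

Section~\ref{sec:prel} fixes the definitions. In section~\ref{sec:main} we derive
the representation, first for integer momenta and then with the zero-mode and the
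ghost, and show that its normalization is optimal. Section~\ref{sec:app} applies
it to the action, and section~\ref{sec:conc} contains the conclusions. Two
technical estimates are proved in the appendix.

\section{Preliminaries}
\label{sec:prel}

\subsection{States and vertices}

We treat the $D$ matter fields and the bosonized ghost alike. Each of these
$D+1$ bosons has modes obeying
\begin{equation}
[J_m,J_n]=m\delta_{m+n}\,,\qquad J_n^\dagger=J_{-n}\,,\qquad J_0=p\,,
\end{equation}
in units $2\alpha'=1$. For the ghost, $p$ is the ghost number minus $3/2$, and
the scalar product is the one in which $c_n^\dagger=b_{-n}$. The matter momentum
runs over $\RR^d$, for some $0\leq d\leq D$, and vanishes in the other
directions. We use Euclidean signature. This includes static fields in Minkowski
space. Indeed, at zero momentum the sign of the timelike Neumann coefficients is
removed by a unitary map, namely a factor of $i$ for each timelike oscillator.

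The operator $\Lambda$ is the sum over the bosons of
$p^2/2+\sum_{n>0}J_{-n}J_n$. We denote by $P_E$ the projection on
$\Lambda\leq E$, and say that a state has finite level if it lies in the range of
some $P_E$. The Hilbert space $\HH^\mu$ is the completion of these states in the
norm
\begin{equation}
\|\Psi\|_\mu=\|(1+\Lambda)^\mu\Psi\|\,,
\end{equation}
and $\HH^\infty$ is the intersection of all $\HH^\mu$. A multilinear form that is
bounded by a power of the cutoff extends continuously to $\HH^\infty$, as one
sees by summing over dyadic shells of $\Lambda$. The letter $C$ denotes constants
that do not depend on the cutoffs.

The map $x=2\tan^{-1}\xi$ takes the unit disk to the strip
$|\operatorname{Re}x|<\pi/2$. The two halves of the doubled string become the
edges $x=\pm\pi/2+it$, on which $|d\xi|=dt/\cosh t$. The mid-point is at
$t=\pm\infty$. To form the vertex we place string $r$ at $X=x-\pi r$ on the
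cylinder $X\sim X+\pi N$. Let $y=2\tan^{-1}\eta$ and $\Delta_N(z)=N\sin(z/N)$.
The Neumann functions are
\begin{equation}
G^{rr}(\xi,\eta)=\log\frac{\Delta_N(x-y)}{\xi-\eta}\,,\qquad
G^{rs}(\xi,\eta)=G^{sr}(\eta,\xi)=\log\Delta_N\big(x-y+\pi(s-r)\big)
\end{equation}
for $r<s$. In terms of their Taylor coefficients, the vertex of one boson with
momenta $p=(p_1,\dots,p_N)$ is~\cite{LPP}
\begin{equation}
\label{Vp}
V^p=\bra{p}\exp\Big(\frac12\sum_{r,s}\sum_{m,n\geq0}J^r_mG^{rs}_{mn}J^s_n\Big)\,.
\end{equation}
This is the free boson correlator on the cylinder, with the missing charge
$\omega=-\sum_rp_r$ divided equally between the two ends.

The full vertex $V_N$ is the product of~(\ref{Vp}) over the bosons, integrated or
summed over the momenta subject to
\begin{equation}
\label{omega}
\omega=0\quad\text{(matter)}\,,\qquad \omega=\tfrac32(N-2)\quad\text{(ghost)}\,.
\end{equation}
For the ghost, $\omega$ is Witten's mid-point insertion.\footnote{In the $bc$
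description the punctures carry charges $p_r+3/2$, and the ghost current has the
anomalous term $-\frac32\partial_\xi\log(dx/d\xi)$. The two changes cancel,
because $\sum_sG^{rs}(\xi,0)=\log(dx/d\xi)+\text{const}$. At given ghost numbers
the two descriptions therefore agree up to a constant.} A finite overall factor
in $V_N$ affects none of our statements.

\subsection{The continuous basis}

The boson-fermion correspondence~\cite{Kac} identifies the sum of the Fock spaces
with $p\in\ZZ$ with the Fock space of one complex fermion. The identification is
unitary and preserves the vertex operators and the stress tensor. Let
$\psi_n,\bar\psi_n$, $n\geq0$, annihilate quanta of energy $n+1/2$. By Wick's
theorem, the sum of $V^p$ over integer momenta with $\omega=0$ is
\begin{equation}
\label{Vferm}
\begin{gathered}
\bra{\N}=\bra0\exp\Big(\sum\bar\psi^s_n\,\N^{rs}_{mn}\,\psi^r_m\Big)\,,\\
\sum_{m,n}\N^{rs}_{mn}\xi^m\eta^n=\sqrt{\frac{dx}{d\xi}\frac{dy}{d\eta}}
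\left[\frac1{\Delta_N(x-y+\pi(s-r))}-\frac{\delta_{rs}}{\Delta_2(x-y)}\right].
\end{gathered}
\end{equation}

These matrices are diagonal in the continuous basis~\cite{RSZspec,BL}. We derive
the form that we need. For $0<\operatorname{Re}z<\pi N$,
\begin{equation}
\frac1{\Delta_N(z)}=\int_{-\infty}^\infty dk\,\frac{e^{kz}}{1+e^{\pi Nk}}\,,
\end{equation}
where $k$ is $\kappa/2$ up to a sign. Let $Z$ be the $N\times N$ shift matrix
with $Z^{r,r+1}=1$ and $Z^{N1}=-1$. Since $Z^N=-1$, we have
$(1-qZ)^{-1}=(1+q^N)^{-1}\sum_{j=0}^{N-1}q^jZ^j$. Using
$\Delta_N(z+\pi N)=-\Delta_N(z)$ for $s<r$ and analytic continuation for $s=r$,
the square bracket in~(\ref{Vferm}) becomes
\begin{equation}
\label{M}
\int dk\,\frac{e^{k(x-y)}}{2\cosh\pi k}\,M^{rs}(k)\,,\qquad
M=\frac{q+q^{-1}}{1-qZ}-\frac1q=\frac{Z+q}{1-qZ}\,,\qquad q=e^{\pi k}\,.
\end{equation}

A finite vector $u=(u_n)$ acts on a function $F(x)$ by contraction with the
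Taylor coefficients of $F\sqrt{dx/d\xi}$. For $F=e^{kx}$ the singularities at
$\xi=\pm i$ are integrable, so we may write this as an integral over the unit
circle,
\begin{equation}
u(F)=\sum_\pm\int\frac{dt}{\sqrt{2\pi}}\,u_\pm(t)\,F\big(\pm\tfrac\pi2+it\big)\,.
\end{equation}
Up to a phase independent of $u$, the function $u_\pm$ is
$(2\pi\cosh t)^{-1/2}\sum_nu_n\xi^{-n-1}$. Hence $u\mapsto(u_+,u_-)$ is an
isometry into $L^2(\RR)\oplus L^2(\RR)$. We obtain
\begin{equation}
\label{Nk}
\N^{rs}(u,u')=\int dk\,M^{rs}(k)\,\hat u(k)\,\hat u'(-k)\,,\qquad
\hat u(k)=\sum_\pm v_\pm(k)\int\frac{dt}{\sqrt{2\pi}}\,e^{ikt}u_\pm(t)\,,
\end{equation}
where $v_\pm=e^{\pm\pi k/2}/\sqrt{2\cosh\pi k}$ obey $v_+^2+v_-^2=1$.

\subsection{Comma forms}

For each pair of distinct strings choose a finite dimensional Hilbert space
$\cF_{rs}=\cF_{sr}$ with an orthonormal basis. For each string choose a map
$\iota_r$ of norm at most one from its states to $\bigotimes_{s\neq r}\cF_{rs}$.
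Summing the product of the tensors $\iota_r\Psi_r$ over all indices gives an
$N$-linear form, which we call a comma form. We call it cyclic if only neighboring
strings share indices. In that case it is
$\tr(\iota_1\Psi_1\cdots\iota_N\Psi_N)$.

When two tensors are contracted over all their common indices, the norm of the
result is at most the product of their norms, by the Cauchy--Schwarz inequality.
Repeating this, we see that a comma form is bounded by $\prod_r\|\Psi_r\|$.

We define the normalization $\gamma(V)$ of a form $V$ as the infimum of
$\sum|c_\alpha|$ over all expansions $V=\sum c_\alpha T_\alpha$ in comma forms.
Then
\begin{equation}
\label{CS}
|V(\Psi_1,\dots,\Psi_N)|\leq\gamma(V)\prod_r\|\Psi_r\|\,.
\end{equation}
It follows from the definition that $\gamma$ is subadditive and that
$\gamma(V\otimes V')\leq\gamma(V)\gamma(V')$. Acting on a single string with an
operator multiplies $\gamma$ by at most the norm of that operator.

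\section{Convergent half-string representation}
\label{sec:main}

It is enough to expand the vertex of one boson. Fix its momenta modulo integers,
and let $V$ be the sum of $V^p$ over all $p$ in this class that
obey~(\ref{omega}). Restrict string $r$ to $\Lambda\leq E_r$, where $E_r\geq2$,
and list the cutoffs as $E_{(1)}\geq\dots\geq E_{(N)}$. We shall prove that,
uniformly in the class of the momenta,
\begin{equation}
\label{oneboson}
\gamma(V)\leq C\,E_{(1)}^{\omega^2/2N}\prod_{m=1}^NE_{(m)}^{\beta_m}\,,
\end{equation}
where
\begin{equation}
\beta_1=\frac{(N-2)^2}{24N(N-1)}\,,\qquad\beta_2=\frac{N-2}{24(N-1)}\,,\qquad
\beta_m=\frac1{24}\quad(m\geq3)\,.
\end{equation}
When the cutoffs are equal, only cyclic forms will be used.

\subsection{A single pair of modes}
\label{sec:pair}

Fix $k$, and give each string one pair of oscillators $\psi_r,\bar\psi_r$. Let
$A$ be a set of $m\geq1$ strings, which we call active, and put the others in the
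vacuum. The vertex is then
$\bra{M_A}=\bra0\exp(\sum_{r,s\in A}\bar\psi_sM^{rs}\psi_r)$.

The matrix $M$ is invariant under $(q,Z)\to(-1/q,-Z^{-1})$. We make this
replacement when $k>0$. In all cases $Z$ is then a signed cyclic shift,
$|q|=e^{-\pi|k|}$, and $\det(1-qZ)=1+|q|^N$. The block of $Z$ on the complement
$\bar A$ is nilpotent, so the Schur complement formula gives
\begin{equation}
\begin{gathered}
M_A=\frac{Z_A+q}{1-qZ_A}\,,\qquad\det(1-qZ_A)=1+|q|^N\,,\\
Z_A=Z_{AA}+qZ_{A\bar A}(1-qZ_{\bar A\bar A})^{-1}Z_{\bar AA}\,.
\end{gathered}
\end{equation}
The matrix $Z_A$ joins each active string to the next active one. The entry is
$\pm|q|^j$, where $j$ is the number of strings skipped.

We now make the Bogoliubov transformation
\begin{equation}
h=\frac{\psi-q\bar\psi^\dagger}{\sqrt{1+q^2}}\,,\qquad
\bar h=\frac{\bar\psi+q\psi^\dagger}{\sqrt{1+q^2}}\,,\qquad
\ket{\Omega_h}=\frac{1+q\psi^\dagger\bar\psi^\dagger}{\sqrt{1+q^2}}\ket0\,,
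\end{equation}
which is unitary on each string. Up to a constant, $\bra{M_A}$ is the unique form
annihilated by $\psi^\dagger-M_A\bar\psi$ and $\bar\psi^\dagger+M_A^T\psi$.
Multiplying these by $1-qZ_A$ and by its transpose turns them into multiples of
$h^\dagger-Z_A\bar h$ and $\bar h^\dagger+Z_A^Th$. The value of $\bra{M_A}$ on
the new vacua is $\det(1+qM_A)/(1+q^2)^{m/2}$, and
$1+qM_A=(1+q^2)(1-qZ_A)^{-1}$. Therefore
\begin{equation}
\label{comma}
\bra{M_A}=\frac{(1+q^2)^{m/2}}{1+|q|^N}\,
\bra{\Omega_h}\exp\Big(\sum_{r,s\in A}\bar h_sZ_A^{rs}h_r\Big)\,.
\end{equation}

For $m\geq2$ each oscillator is paired with exactly one oscillator of another
string, with a coefficient of modulus at most one. This is the comma structure,
and we denote the prefactor by $g_m(k)$. For $m=1$ the form is a linear functional
on one string, and we denote its norm by
\begin{equation}
g_1(k)=\frac{(1+q^2)^{1/2}(1+q^{2N-2})^{1/2}}{1+|q|^N}\,.
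\end{equation}
All the $g_m$ are at least one. From $\int dk\log(1+e^{-\pi a|k|})=\pi/6a$ we get
\begin{equation}
\label{intg}
\frac1\pi\int_{-\infty}^\infty dk\,\log g_m(k)=\beta_1+\dots+\beta_m\,.
\end{equation}

Consider a product of finitely many forms~(\ref{comma}), with various $k$ and
$A$. Collect the oscillators that join strings $r$ and $s$ into a Fock space
$\cF_{rs}$. The entries of $Z_A$, the normalized $m=1$ functionals and all
reorderings within a string can be absorbed in the maps $\iota_r$. The remaining
signs come from reordering whole spaces $\cF_{rs}$, so they depend only on the
fermion parities in these spaces. Splitting into parity sectors gives
\begin{equation}
\label{prodg}
\gamma\Big(\bigotimes\bra{M_A(k)}\Big)\leq2^{N^2}\prod g_{|A|}(k)\,.
\end{equation}

\subsection{Integer momenta}
\label{sec:int}

A state with $\Lambda\leq E_r$ contains only modes with $n<E_r$, so we may regard
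$\N^{rs}$ as a finite matrix. Such modes cannot resolve distances below $1/E_r$
from the mid-point. This suggests that string $r$ only takes part in the region
$|t|<\ell_r=\log E_r$.

Cut the $t$ axis into intervals $I$ at the points $\pm\ell_r$. Let $A(I)$ be the
set of strings for which $I\subset[-\ell_r,\ell_r]$. In appendix~\ref{app:trace}
we construct smooth functions $\chi_I$, supported within distance one of $I$,
with $\sum\chi_I^2=1$. We put each bounded interval on a circle of length
$L_I=|I|+4$ and define
\begin{equation}
(B_ru)(I,k)=\sqrt{\frac{2\pi}{L_I}}\;\widehat{\chi_Iu}(k)\,,\qquad
k\in\frac{2\pi}{L_I}\ZZ\,,\quad r\in A(I)\,,
\end{equation}
where the hat is~(\ref{Nk}) applied to $\chi_Iu_\pm$. Parseval's identity gives
$\|B_r\|\leq1$. The same appendix shows that
\begin{equation}
\label{split}
\N^{rs}(u,u')=\sum_{I:\ r,s\in A(I)}\ \sum_kM^{rs}(k)\,(B_ru)(I,k)\,(B_su')(I,-k)
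+R^{rs}(u,u')\,,
\end{equation}
where the trace norm of $R^{rs}$ is bounded independently of the cutoffs. The
matrices are finite and the sum over $k$ converges. We may therefore keep
finitely many $k$ and include the rest in $R$.

Let $\Gamma_r$ be the second quantization of $B_r$, with $k$ reversed for
$\bar\psi$. Its norm is at most one. Even products of annihilation operators
commute, so~(\ref{split}) exponentiates to
\begin{equation}
\label{factor}
\bra{\N}=\Big(\bigotimes_{I,k}\bra{M_{A(I)}(k)}\Big)\,
\Gamma_1\cdots\Gamma_N\,
\prod_j\big(1+\lambda_j\,\bar\psi^{s_j}(u'_j)\,\psi^{r_j}(u_j)\big)\,.
\end{equation}
The last factor is $\exp(\bar\psi R\psi)$, written using the singular value
decompositions of the blocks $R^{rs}$. Thus $u_j,u_j'$ are unit vectors,
$\lambda_j\geq0$ and $\sum\lambda_j\leq C$.

A fermion smeared with a unit vector has norm one, and this is our reason for
working with fermions. Expanding the last factor gives tensor products of
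one-string operators of norm at most one. The coefficients add up to
$\prod(1+\lambda_j)\leq e^C$. By~(\ref{prodg}),
\begin{equation}
\log\gamma(\bra\N)\leq C+\sum_{I,k}\log g_{|A(I)|}(k)
\leq C'+\sum_I\frac{L_I}{2\pi}\int dk\,\log g_{|A(I)|}(k)\,.
\end{equation}
In the second step we restored all $k$, which is allowed since $g_m\geq1$. We
then replaced each sum by an integral, with an error at most the total variation
of $\log g_m$.

The intervals with $m$ active strings have total length
$2(\ell_{(m)}-\ell_{(m+1)})$, where $\ell_{(N+1)}=0$. Hence~(\ref{intg}) gives
\begin{equation}
\label{intbound}
\gamma(\bra\N)\leq C\prod_mE_{(m)}^{\beta_m}\,.
\end{equation}
If the cutoffs are equal there is only one bounded interval. All strings are
active on it, so all the comma forms are cyclic.

\subsection{The zero-mode}
\label{sec:zero}

We reduce general momenta to integer ones with unitary operators. Let $\rho$ be a
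smooth real density on the circle $|\xi|=1$, invariant under $\xi\to\bar\xi$ and
vanishing near $\pm i$. Its moments $\rho_n=\int\xi^nd\rho$ are real. The operator
\begin{equation}
W(\rho)=e^{i\rho_0x_0}\exp\sum_{n\geq1}\frac{\rho_n}{n}(J_{-n}-J_n)
\end{equation}
is unitary, and its first factor raises the momentum by $\rho_0$. We show in
appendix~\ref{app:W} that if $|\rho_n|\leq C_l(1+|n|/E)^{-l}$ for all $l$, then
\begin{equation}
\label{tail}
\|(1-P_{2^jE})\,W(\rho)\,P_E\|\leq C'_l\,2^{-jl}\qquad\text{for all }j,l\geq0\,.
\end{equation}

Choose a density $\rho^r$ on each string, such that the momenta $p_r+\rho_0^r$
are integers with zero sum. Let $\rho$ be the sum of these densities on the
cylinder. For states of finite level,
\begin{equation}
\label{shift}
V^{p+\rho_0}\big(W(\rho^1)\Psi_1,\dots,W(\rho^N)\Psi_N\big)
=e^{{\cal E}/2}\,V^p\big(e^{U^1\cdot J}\Psi_1,\dots,e^{U^N\cdot J}\Psi_N\big)\,.
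\end{equation}
Here $U\cdot J=\sum_{n\geq0}U_nJ_n$, the coefficients of
$U^s(\eta)=\sum U^s_n\eta^n$ are real, and
\begin{equation}
\label{potential}
{\cal E}=\iint\log|\Delta_N(X-X')|\,d\rho(X)\,d\rho(X')\,,\qquad
\operatorname{Re}U^s=\int\log|\Delta_N(X-X')|\,d\rho(X)\,.
\end{equation}
In the second formula $X'$ is the image of $\eta$ in strip $s$.

To derive~(\ref{shift}), normal order each $W$. This produces the exponent
\begin{equation}
-\frac12\sum_{n\geq1}\frac{(\rho^r_n)^2}{n}
=\frac12\iint\log|\xi-\eta|\,d\rho^r d\rho^r\,.
\end{equation}
Moving the creation part to the left replaces $J_n^r$ by $J_n^r+\rho^r_n$
in~(\ref{Vp}). Together with the annihilation part of $W$, this gives
\begin{equation}
U^s(\eta)=\sum_r\int G^{rs}(\xi,\eta)\,d\rho^r(\xi)
+\int\log(1-\eta/\xi)\,d\rho^s(\xi)\,.
\end{equation}
The terms $\log|\xi-\eta|$ cancel the subtraction in $G^{rr}$, both here and in
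the constant, and~(\ref{potential}) follows.

To justify these steps, multiply the component of $W\Psi$ at oscillator level $n$
by $z^n$. This replaces $G(\xi,\eta)$ by $G(z\xi,z\eta)$, and the identity holds
order by order in $z$. Both sides converge for $|z|<1$ and are continuous as
$z\to1$. On the left this follows from~(\ref{intbound}) and~(\ref{tail}). On the
right it holds because the singularities of $G$ are logarithmic.

Now take a matter field. Choose numbers $\rho_0^r\equiv-p_r$ modulo integers,
with $\sum\rho^r_0=0$ and $|\rho^r_0|\leq N$. They depend only on the class of
$p$. On the edge shared by strings $r$ and $r+1$ place a fixed bump function, even
in $t$ and of unit mass. Assign $\rho^1_0+\dots+\rho^r_0$ times this bump to
string $r$, and the opposite density to string $r+1$. String $r$ then receives
mass $\rho_0^r$, while $\rho=0$ on the cylinder. Thus ${\cal E}=U^s=0$, and
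\begin{equation}
\label{matter}
V=\bra\N\,W(\rho^1)\cdots W(\rho^N)\,.
\end{equation}

Split $W(\rho^r)P_{E_r}$ into dyadic shells with upper cutoffs $2^{j_r}E_r$,
$j_r\geq0$. By~(\ref{tail}) their norms are at most $C_l2^{-j_rl}$. The
bound~(\ref{intbound}) grows by at most $2^{(\sum\beta_m)\max j_r}$. For large
$l$ the sum over the shells converges, and this proves~(\ref{oneboson}) for
$\omega=0$. If the original cutoffs are equal we use the common cutoff
$2^{\max j_r}E$, so that the forms stay cyclic.

\subsection{The ghost sector}
\label{sec:ghost}

For the ghost the total mass of $\rho$ must be $\omega$. We put this mass close
to the mid-point, on the string with the largest cutoff. Let $E=E_{(1)}$ and
$\ell=\log E$. Choose a smooth real function $\varphi$, supported in $[0,1]$, with
\begin{equation}
\label{moments}
\int dt\,\varphi(t)\,e^{-2jt/N}=\delta_{j0}\,,\qquad 0\leq j<N\,.
\end{equation}
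It exists because these exponentials are linearly independent. On one edge of the
chosen string set
\begin{equation}
\label{midrho}
d\rho=\frac\omega2\,\varphi(|t|-\ell)\,dt\,.
\end{equation}
On the circle this consists of smooth bumps of width of order $1/E$,
so~(\ref{tail}) applies. Since $\omega\equiv N/2$ modulo integers, we can add
cancelling bumps as in section~\ref{sec:zero} to make every $\rho_0^r$
half-integer. These do not change $\rho$ on the cylinder.

We evaluate~(\ref{potential}) using
\begin{equation}
\log|\Delta_N(a+ib)|=\log\frac N2+\frac{|b|}N
-\sum_{j\geq1}\frac{e^{-2j|b|/N}}{j}\cos\frac{2ja}N\,.
\end{equation}
The self-energies of the two bumps in~(\ref{midrho}) are bounded, and their
separation is $2\ell+O(1)$. Hence ${\cal E}=\omega^2\ell/N+O(1)$.

Let $t'=\operatorname{Im}X'$. For $|t'|\leq\ell-1$ the terms linear in $t'$
cancel between the two bumps, and~(\ref{moments}) removes the terms with
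$1\leq j<N$. There is therefore a constant $U_*=\omega\ell/N+O(1)$, the same for
all strings, such that
\begin{equation}
|\operatorname{Re}U^s-U_*|\leq
\begin{cases}Ce^{-2(\ell-|t'|)}\,,&|t'|\leq\ell-1\,,\\
C(2+|t'|-\ell)\,,&|t'|\geq\ell-1\,.\end{cases}
\end{equation}
Put $\tilde U^s=U^s-U_*$. Squaring and integrating over the circle, with measure
$dt'/\cosh t'$, gives $\sum_{n\geq0}(\tilde U^s_n)^2\leq C/E$. Moreover
$\sum_{n\geq0}\|J_n\Psi\|^2\leq2\|\Lambda^{1/2}\Psi\|^2$. It follows that
$\tilde U^s\cdot J$, which preserves the range of $P_{E_s}$, has bounded norm
there. So does $e^{-\tilde U^s\cdot J}$.

The constant $U_*$ multiplies $\sum p_r=-\omega$, and
$\omega U_*-{\cal E}/2=\omega^2\ell/2N+O(1)$. Equation~(\ref{shift}) now reads
\begin{equation}
V=e^{O(1)}\,E^{\omega^2/2N}\,\bra\N\prod_rW(\rho^r)\,e^{-\tilde U^r\cdot J}\,.
\end{equation}
Summing over dyadic shells as before completes the proof of~(\ref{oneboson}).

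\subsection{The normalization of the vertices}
\label{sec:norm}

Multiplying the expansions of the $D+1$ bosons, and using
$\sum\beta_m=(N^2-4)/24N$, we obtain~(\ref{main}).\footnote{The number
$(N^2-4)/24N$ is also the exponent of the R\'enyi trace of order $N/2$ at a single
entangling point, for $c=1$~\cite{CC}.} It holds for a whole class of momenta
$\theta_r+\ZZ^d$ at once.

To integrate over the classes, let $F_r(\theta)$ be the norm of the restriction
of $\Psi_r$ to $\theta+\ZZ^d$. Its $L^2$ norm on the unit torus is $\|\Psi_r\|$.
Applying the Cauchy--Schwarz inequality in each variable gives
\begin{equation}
\int d\theta_1\cdots d\theta_{N-1}\,F_1(\theta_1)\cdots F_{N-1}(\theta_{N-1})\,
F_N(-\theta_1-\dots-\theta_{N-1})\leq\prod_r\|\Psi_r\|\,.
\end{equation}
With~(\ref{CS}), we conclude that for arbitrary wave packets
\begin{equation}
\label{upper}
|V_N(P_{E_1}\Psi_1,\dots,P_{E_N}\Psi_N)|\leq
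C\,E_{(1)}^{9(N-2)^2/8N}\prod_mE_{(m)}^{(D+1)\beta_m}\prod_r\|\Psi_r\|\,.
\end{equation}
This contains~(\ref{mixed}) and the upper bound in~(\ref{sharp}). It also defines
$V_N$ on $\HH^\infty$.

For the lower bound, let $\Lambda_n$ be the sum over the bosons of
$\frac12\sum_m\!:\!J_{n-m}J_m\!:$, with no linear term for the ghost. These
operators form a unitary representation of the Virasoro algebra, with
$\Lambda_0=\Lambda$ and central charge $D+1$. In such a representation
$\Lambda_{\pm2}$ map $\HH^{\mu+1}$ continuously to $\HH^\mu$. Furthermore,
\begin{equation}
K=\tfrac14(\Lambda_2-\Lambda_{-2})
\end{equation}
generates a unitary group that preserves $\HH^\infty$ and acts smoothly on
it~\cite{GW}.

For one boson, $V^p$ is a correlator on the sphere $w=e^{2iX/N}$, with primaries
of weight $\omega^2/8$ at $w=0,\infty$. The vector fields of $4K$ on the $N$
strings join into a single rational vector field,
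\begin{equation}
(\xi^3-\xi^{-1})\,\partial_\xi=-4\cot X\,\partial_X
=\frac8N\,\frac{w^N+1}{w^N-1}\,w\,\partial_w\,.
\end{equation}
Multiply it by the stress tensor and sum the residues. Each of the points
$w=0,\infty$ contributes $-\omega^2/N$. Each puncture contributes
$4K+\frac1{12}\{w,\xi\}|_{\xi=0}$, where the Schwarzian derivative equals
$8/N^2-2$. The total vanishes, so $\sum_rK^{(r)}$ acts on $V^p$ as the number
$(N^2-4)/24N+\omega^2/2N$.

Summed over the bosons, this number is $\nu_N$. The identity extends to
$\HH^\infty$ by continuity and can then be integrated,
\begin{equation}
\label{scaling}
V_N(e^{\tau K}\Phi_1,\dots,e^{\tau K}\Phi_N)
=e^{\nu_N\tau}\,V_N(\Phi_1,\dots,\Phi_N)\,.
\end{equation}

The operators $H=\Lambda+(D+1)/8$ and $Y=(\Lambda_2+\Lambda_{-2})/2$ obey
$[H,K]=-Y$ and $[Y,K]=-H$. Hence
$e^{-\tau K}He^{\tau K}=H\cosh\tau-Y\sinh\tau$. For a fixed state $\Phi$ of
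finite level and $\tau\geq0$ this gives
\begin{equation}
\label{growth}
\|e^{\tau K}\Phi\|_\mu\leq Ce^{\mu\tau}\,,
\end{equation}
first for integer $\mu\geq0$ and then for all $\mu\geq0$ by H\"older's inequality.

Take unit states $\Phi_r$ of finite level on which the vertex does not vanish,
for instance wave packets of oscillator ground states. Let
$\Psi_r=e^{\tau K}\Phi_r$ and $E=E_0e^\tau$. By~(\ref{growth}),
$\|(1-P_{2^jE})\Psi_r\|\leq C(2^jE_0)^{-\mu}$. We remove the cutoff by doubling it
repeatedly and apply~(\ref{upper}) at each step. For $\mu>\nu_N$ this gives
\begin{equation}
|V_N(\Psi_1,\dots)-V_N(P_E\Psi_1,\dots)|\leq
C\sum_{j\geq0}(2^jE)^{\nu_N}(2^jE_0)^{-\mu}
\leq C'e^{\nu_N\tau}E_0^{\nu_N-\mu}\,.
\end{equation}
For a large fixed $E_0$ this is less than half the modulus of~(\ref{scaling}).
The lower bound in~(\ref{sharp}) follows.

The operator $K$ preserves momenta and ghost numbers. The argument therefore
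applies at any fixed values of these that obey~(\ref{omega}), and by~(\ref{CS})
the exponent in~(\ref{main}) cannot be lowered. Note that $\nu_N$ is linear in
$N$ only for $D=26$, since its term in $1/N$ is $(26-D)/6N$.

\section{Applications}
\label{sec:app}

We now set $D=26$ and study the action
\begin{equation}
\label{action}
S(\Psi)=-\frac12\langle\Psi,Q\Psi\rangle-\frac13V_3(\Psi,\Psi,\Psi)
\end{equation}
at ghost number one. It is defined to begin with on states of finite level. We
ask for which $\mu$ its two terms are bounded in $\HH^\mu$.

\subsection{The cubic term}

Split each argument of $V_3$ into shells $2^j\leq1+\Lambda<2^{j+1}$, and let
$a^r_j$ be the $\HH^{3/4}$ norm of shell $j$ of $\Psi_r$. By~(\ref{mixed}), the
terms with $j_1\geq j_2\geq j_3$ add up to at most
\begin{equation}
\label{dyadic}
C\sum_{j_1\geq j_2\geq j_3}2^{-\frac3{16}(j_1-j_2)-\frac38(j_2-j_3)}\,
a^1_{j_1}a^2_{j_2}a^3_{j_3}\,.
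\end{equation}
At fixed differences $j_1-j_2$ and $j_2-j_3$, the remaining sum is at most the
product of the $\ell^2$ norms of the three sequences. The sum over the
differences is geometric. The other orderings are treated in the same way, so
\begin{equation}
\label{cubic}
|V_3(\Psi_1,\Psi_2,\Psi_3)|\leq
C\,\|\Psi_1\|_{3/4}\|\Psi_2\|_{3/4}\|\Psi_3\|_{3/4}\,.
\end{equation}

Conversely, let $\Phi$ be a tachyon wave packet with $V_3(\Phi,\Phi,\Phi)\neq0$,
and let $\Psi=e^{\tau K}\Phi$. Equations~(\ref{scaling}) and~(\ref{growth}) give,
for $\mu\geq0$,
\begin{equation}
\frac{|V_3(\Psi,\Psi,\Psi)|}{\|\Psi\|_\mu^3}\geq C^{-1}e^{(9/4-3\mu)\tau}\,.
\end{equation}
The cubic term is therefore unbounded in $\HH^\mu$ for every $\mu<3/4$.

\subsection{The kinetic term}

The BRST operator commutes with $\Lambda$. We show that
\begin{equation}
\label{Qbound}
\|QP_E\|\leq CE^{3/2}\,.
\end{equation}
Let $\Phi,\Psi$ be unit vectors with $\Lambda\leq E$, and denote the positive
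scalar product by $(\,,)$. Let $f_n,f'_n,f''_n$, $n\geq1$, each stand for $b_n$
or $c_n$, and let $J_n$ be a matter oscillator. We use
\begin{equation}
\sum_{n\geq1}n\|f_n\Psi\|^2\leq E\,,\qquad\sum_{n\geq1}\|J_n\Psi\|^2\leq E\,.
\end{equation}

The terms of $Q$ that contain a zero-mode are multiples of $c_0L_0$,
$b_0\sum nc_{-n}c_n$ and $p\sum c_{-n}J_n$. They obey~(\ref{Qbound}) because
$|p|\leq\sqrt{2E}$. In the other terms the three mode numbers add up to zero, and
in the pure ghost term the coefficient is linear in them. Up to adjoints, these
terms are therefore combinations of
\begin{equation}
Q_1=\sum_{j,l\geq1}f^\dagger_{j+l}J_jJ_l\,,\qquad
Q_2=\sum_{j,l\geq1}J^\dagger_{j+l}f_jJ_l\,,\qquad
Q_3=\sum_{j,l\geq1}l\,f'^{\,\dagger}_{j+l}f_jf''_l\,.
\end{equation}

For $Q_1$, two uses of the Cauchy--Schwarz inequality give
\begin{equation}
|(\Phi,Q_1\Psi)|^2\leq E\sum_n\frac1n\Big\|\sum_{j+l=n}J_jJ_l\Psi\Big\|^2
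\leq E\sum_{j,l}\|J_jJ_l\Psi\|^2\leq E^3\,.
\end{equation}
For the other two, consider the matrix with operator entries $F_{nl}=f_{n-l}$
for $1\leq n-l\leq E$, and zero otherwise. It is a Toeplitz matrix with symbol
$\sum_{1\leq j\leq E}f_je^{ij\sigma}$. By the anticommutation relations the
symbol has norm at most $\sqrt E$, and hence so has $F$. This bounds
$(\Phi,Q_2\Psi)=\sum(J_n\Phi,F_{nl}J_l\Psi)$ by $E^{3/2}$. Finally,
\begin{equation}
(\Phi,Q_3\Psi)=\sum_{n>l}\Big(\sqrt n\,f'_n\Phi,\,
\sqrt{\tfrac ln}\,F_{nl}\,\sqrt l\,f''_l\Psi\Big)\,,\qquad
\sqrt{\frac ln}=\frac2\pi\int_{-\infty}^\infty
\frac{l^{iu}n^{-iu}\,du}{1+4u^2}\quad(n\geq l)\,.
\end{equation}
The matrix $\sqrt{l/n}\,F_{nl}$ is thus an average of unitary conjugates of $F$.
Its norm is at most $\sqrt E$, which completes the proof of~(\ref{Qbound}).

The power is attained. The state $\chi=c_0c_1\ket{0;p}$ is $Q$-closed, so
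$Qb_{-n}\chi=L^{\rm m}_{-n}\chi+L^{\rm gh}_{-n}\chi$. The two terms are
orthogonal, and
\begin{equation}
\|L^{\rm m}_{-n}\chi\|^2\geq\frac D{12}(n^3-n)\|\chi\|^2\,.
\end{equation}
The BPZ product differs from the scalar product by an antiunitary map that
commutes with $\Lambda$. Also, $\langle\Phi,Q\Psi\rangle$ is symmetric at ghost
number one, so it is determined by its values for $\Phi=\Psi$. It follows that
the kinetic term is bounded in $\HH^\mu$ exactly when $\mu\geq3/4$.

\subsection{The space of string fields}

A polynomial on a normed space is continuous if and only if its homogeneous parts
are bounded. We have therefore proved that \emph{the action~(\ref{action})
extends continuously to $\HH^\mu$ if and only if $\mu\geq3/4$}. On $\HH^{3/4}$ it
is a smooth function. Its gradient $-Q\Psi-\Psi\star\Psi$ takes values in
$\HH^{-3/4}$.

It also follows that level truncation of the action converges on $\HH^{3/4}$,
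since $P_E\Psi\to\Psi$ there. For $\mu>3/4$ the inequality
$\|\Psi-P_E\Psi\|_{3/4}\leq E^{3/4-\mu}\|\Psi\|_\mu$ gives a rate,
\begin{equation}
|S(\Psi)-S(P_E\Psi)|\leq C\big(\|\Psi\|_\mu^2+\|\Psi\|_\mu^3\big)\,E^{3/4-\mu}\,.
\end{equation}

The equality of the two thresholds is special to the critical dimension. For
general $D$, measure the shells in $\HH^{\nu_3/3}$. The rates $3/16$ and $3/8$
in~(\ref{dyadic}) then become $(7D-101)/432$ and $(4D-23)/216$. For $D\geq15$
both are positive, so the threshold of the cubic term is
$\nu_3/3=(5D+32)/216$. That of the kinetic term remains $3/4$, and the two agree
only at $D=26$.

\section{Conclusions}
\label{sec:conc}

We have shown that below any level the vertices of cubic string field theory are
convergent sums of half-string traces, and we determined the optimal
normalization up to a bounded factor. The growth comes entirely from the
half-string modes, whose density in $\kappa$ is proportional to $\log E$, and
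from the ghost insertion. All that remains of the mid-point is an operator of
bounded trace norm. The fermionic symbol~(\ref{M}) is smooth at $\kappa=0$, so
this point needed no separate treatment.

Several questions are left open. We did not compute the constants, so our results
do not bear on the finite part of $\gamma_N$ studied in~\cite{FKM,FK05,FK06}. We
proved that the sum of the exponents in~(\ref{mixed}) is optimal, but not that
each of them is. We also did not treat time dependent fields in Minkowski
signature.

The maps $\iota$ depend on the cutoff and on $N$, and they are not homomorphisms
of the star algebra. Nor is $\HH^{3/4}$ closed under the star product, since the
product of two Fock vacua is not normalizable. Our estimates therefore do not
apply directly to solutions built from wedge states, such as that
of~\cite{Schnabl}. It would be interesting to repeat them with a wedge state in
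place of the Fock vacuum, and to extend them to the superstring.

\appendix

\section{Operator estimates}

\subsection{The trace norm of the remainder}
\label{app:trace}

Let $t_1<\dots<t_n$, $n\leq2N$, be the distinct cut points. Let $\vartheta$ be a
fixed smooth function that equals $0$ for $t\leq-1$ and $\pi/2$ for $t\geq1$. To
the interval $I=(t_j,t_{j+1})$, where $t_0=-\infty$ and $t_{n+1}=\infty$, we
assign
\begin{equation}
\chi_I(t)=\cos\vartheta(t-t_{j+1})\prod_{i=1}^j\sin\vartheta(t-t_i)\,.
\end{equation}
The sum of the squares telescopes to one. The derivatives of $\chi_I$ are bounded
independently of the cutoffs. They vanish unless $d(t)\leq1$, where $d(t)$ is the
distance from $t$ to the nearest cut point.

We use the following criterion. Suppose that a smooth kernel, and each of its
derivatives, is bounded by $C_l(1+d(t)+d(t'))^{-l}$ for every $l$. Then its trace
norm is bounded in terms of these constants and $N$. To see this, cut the kernel
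smoothly into pieces supported in squares of fixed size, and expand each piece in
a double Fourier series. The result is an absolutely convergent sum of rank one
kernels.

Equation~(\ref{Nk}) is a sum of four terms
$\iint dt\,dt'\,u_\pm(t)\cK(t-t')u'_{\pm'}(t')$, with
\begin{equation}
\cK(t)=\int\frac{dk}{2\pi}\,e^{ikt}\,M^{rs}(k)\,v_\pm(k)\,v_{\pm'}(-k)\,.
\end{equation}
The symbol is a rational function of $e^{\pi k}$ without poles in $[0,\infty]$.
It is therefore bounded, and all its derivatives decay exponentially. Hence $\cK$
defines a bounded operator, and $t\cK(t)$ is a Schwartz function. We pass
from~(\ref{Nk}) to~(\ref{split}) in three steps.

First we replace $\cK(t-t')$ by $\sum_I\chi_I(t)\cK(t-t')\chi_I(t')$. The
difference is
\begin{equation}
(t-t')\,\cK(t-t')\sum_I\frac{(\chi_I(t)-\chi_I(t'))^2}{2(t-t')}\,.
\end{equation}
The sum is smooth with bounded derivatives. It vanishes unless
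$d(t),d(t')\leq|t-t'|+1$, so the criterion applies.

Next we drop the intervals on which $r$ or $s$ is not active. If $r\notin A(I)$,
then $\chi_I$ is supported in $|t|\geq\ell_r-1$. On the circle $\xi=e^{i\sigma}$
this region consists of two arcs of length at most $C/E_r$, centered at
$\sigma_0=\pm\pi/2$. On such an arc write
\begin{equation}
e^{-in\sigma}=\sum_{j\geq0}\frac{(-i)^j}{j!}\,(\sigma-\sigma_0)^j\,
n^je^{-in\sigma_0}\,,\qquad0\leq n<E_r\,.
\end{equation}
Regard term $j$ as a map from the modes $n<E_r$ to functions on the arc. It has
rank one and norm at most $C^{j+1}/j!$. Thus $u\mapsto\chi_Iu_\pm$ has bounded
trace norm. Since $\cK$ is bounded, so have the dropped terms.

Finally we replace $\int dk$ by $(2\pi/L_I)\sum_k$ in each remaining term. The
functions $\chi_Iu_\pm$ are smooth and have compact support, so Poisson summation
applies. It adds the kernel
\begin{equation}
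\sum_{j\neq0}\chi_I(t)\,\cK(t-t'+jL_I)\,\chi_I(t')\,.
\end{equation}
Since $L_I=|I|+4$, on its support we have
\begin{equation}
|t-t'+jL_I|\geq\max\big(2,\,d(t)+d(t')\big)+4(|j|-1)\,.
\end{equation}
Away from the origin $\cK$ is smooth and decreases rapidly, so the criterion
applies again. This proves the bound on $R$ in~(\ref{split}).

\subsection{The level of shifted states}
\label{app:W}

Let $J(\rho)=\sum_{n\in\ZZ}\rho_nJ_n$ and $\Lambda_E=1+\Lambda/E$. Conjugation by
$W=W(\rho)$ shifts $J_n$ by $\rho_n$, so
\begin{equation}
\label{WLW}
W^\dagger\Lambda_EW=\Lambda_E+\frac{J(\rho)}E+\frac1{2E}\sum_{n\in\ZZ}\rho_n^2\,.
\end{equation}
The assumption on the moments gives $\sum\rho_n^2\leq CE$ and
$\sum|n|\rho_n^2\leq CE^2$. The Cauchy--Schwarz inequality and the commutation
relations then give $\|J(\rho)\Psi\|\leq CE\|\Lambda_E^{1/2}\Psi\|$.

Commuting $J(\rho)$ with $\Lambda_E$ multiplies $\rho_n$ by $\pm n/E$, which
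preserves the assumed decay. Therefore
$\|\Lambda_E^lJ(\rho)\Psi\|\leq C_lE\|\Lambda_E^{l+1}\Psi\|$ for all integers
$l\geq0$. Applying~(\ref{WLW}) $l$ times, we find
\begin{equation}
\|\Lambda_E^lW\Psi\|=\|(W^\dagger\Lambda_EW)^l\Psi\|\leq C_l\|\Lambda_E^l\Psi\|\,.
\end{equation}
Since $\Lambda_E\leq2$ on the range of $P_E$, and $\Lambda_E\geq2^j$ on the range
of $1-P_{2^jE}$, this proves~(\ref{tail}).

\end{document}
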